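\documentclass[letterpaper,journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\sX{{\mathsf X}}
\def\sY{{\mathsf Y}}
\def\cT{{\mathcal T}}
\def\cR{{\mathcal R}}
\def\E{{\mathbb E}}
\def\Pr{{\mathbf P}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}

\title{Smooth Lossless Compression at the Entropy Rate\\
for Every Memoryless Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A source encoder is $L$-smooth if changing one source symbol never changes more than $L$ bits of the codeword. Montanari and Mossel showed that, for a dense set of memoryless sources, the entropy can be attained with $L$ bounded. This paper shows that the same is true for every memoryless source on a finite alphabet, and that the constraint costs only $O(\log n)$ bits at blocklength $n$. The least admissible $L$ is determined up to an absolute constant factor, for every such source and every rate, by a single-letter expression involving couplings of the source with itself. Bounded smoothness is also shown to suffice for mixing hidden Markov sources. The encoders use output bits that depend on an unbounded number of source symbols, which is unavoidable already for a coin of bias $1/3$.
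\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{C}{ompressed} data are often edited after they have been stored, and it is desirable that a small edit should require only a small change in the stored representation. The standard methods of reaching the entropy, such as enumerative coding, arithmetic coding and random binning, do not have this property: one altered symbol can change a constant fraction of the codeword. It is natural to ask whether such sensitivity is a necessary price of optimal compression.

If a fixed gap $\eps$ to the entropy is tolerated, it is not. One may store the syndrome of the source sequence with respect to a low-density parity-check matrix \cite{gallager,mackay}, and then the number of bits affected by an edit is at most the largest column weight. This number cannot stay bounded as the gap closes. A parity of boundedly many biased bits is itself biased, so it wastes part of the bit in which it is stored. This observation of Gallager \cite{gallager} forces the density of the matrix to grow at least like $\log(1/\eps)$ \cite{sason}.

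Montanari and Mossel \cite{mm} introduced the term \emph{smooth compression} and discovered that Gallager's bound can be overcome by nonlinear encoders. They constructed sparse-graph codes with nonlinear function nodes that attain the entropy for a dense set of i.i.d.\ sources. The remaining sources were left open. Later work on update efficiency \cite{mcw,vt} combines cheap updates with other requirements, such as local decoding, but its guarantees deteriorate as the rate approaches the Shannon limit. Recently, Wen and Gohari \cite{wg} have studied the constraint under the name \emph{stable source coding} and derived converse bounds. To our knowledge, it has not been known whether every memoryless source can be compressed to its entropy with bounded smoothness.

In this paper, we answer this question in the affirmative. We also identify the best smoothness constant. For each rate $R$ at or above the entropy we define a single-letter quantity $\Lambda(R)$, and we prove that the least achievable constant lies between $\Lambda(R)$ and $C\Lambda(R)$. Here $C$ does not depend on the source, the alphabet or the rate. At the entropy, our codes have the same second-order asymptotics as optimal unconstrained codes. Such a result cannot be obtained from graphs of bounded degree, whatever functions are placed at the nodes: these fail for all but countably many binary sources (Proposition~\ref{prop:graphs}).

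Our encoder is the modulo-two sum of three maps. The first is a sparse additive hash in the tradition of \cite{gallager,mackay}, and it separates nearby sequences. The second removes the bias that the first leaves between distant sequences. The use of nonlinearity to defeat Gallager's bound is due to \cite{mm}. The new ingredient is a $2$-smooth map that produces exactly unbiased bits, apart from a boundary effect, with no arithmetic condition on the source. It combines markers, as in finitary coding \cite{ks}, with the greedy expansions of Kakeya and R\'enyi \cite{kakeya,renyi}. The third map is a variant of one-bit minwise hashing \cite{broder,likonig}, and is needed only to obtain the optimal order of the smoothness constant. We do not determine the exact constant, and we do not address the complexity of decoding.

\subsection{Contents of the paper}

Section~\ref{sec:prelim} fixes notation and records the standard facts we use. Section~\ref{sec:problem} states the coding problem, and Section~\ref{sec:main} contains the achievability and converse theorems. Section~\ref{sec:examples} treats specific sources, bounded-degree graphs and sources with memory. The unbiased bits are constructed in Appendix~\ref{app:balance}, and four further lemmas for the achievability proof are collected in Appendix~\ref{app:lemmas}.

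\section{Preliminaries and notation}
\label{sec:prelim}

All alphabets are finite. We write $[n]=\{1,\ldots,n\}$, $d(\cdot,\cdot)$ for the Hamming distance, and $\oplus$ for coordinatewise addition modulo two. The symbol $\log$ denotes the binary logarithm, and entropies are measured in bits. The binary entropy function $h$ satisfies
\begin{equation}
\label{eq:h}
u\log\frac1u\le h(u)\le u\log\frac eu,\qquad 0\le u\le 1 .
\end{equation}
We put $\bar h(u):=h(\min\{u,1/2\})$ for $u\ge0$. This function is continuous, concave and nondecreasing, and $h\le\bar h$ on $[0,1]$. For $r\in[-1,1]$, we denote by $\beta_r$ the law on $\{0,1\}^m$ of $m$ i.i.d.\ bits $B_j$ with $\E(-1)^{B_j}=r$. Constants implied by $O(\cdot)$ and $o(\cdot)$ may depend on the source and on the rate, but not on the blocklength, the codeword length or individual sequences.

\subsection{Types}

We use the following facts \cite{ck}. Pairs of sequences in $\sX^n$ have at most $(n+1)^{|\sX|^2}$ joint types. Given $x\in\sX^n$ and a joint type $Q$, at most $2^{nH_Q(X'|X)}$ sequences $x'$ have joint type $Q$ with $x$. Finally, the uniform distribution $\nu$ on the vectors of weight $m(1-r)/2$ in $\{0,1\}^m$ satisfies
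\begin{equation}
\label{eq:slice}
\nu(v)\le (m+1)\,\beta_r(v)\qquad\text{for all }v,
\end{equation}
because this weight is a most likely one under $\beta_r$.

\subsection{Concentration inequalities}

Let $F$ be a function of $N$ independent random variables that changes by at most $\alpha$ when one variable is changed. The bounded differences inequality \cite{mcdiarmid} states that $\E e^{t(F-\E F)}\le e^{t^2N\alpha^2/8}$ for all real $t$. Averaging over a centered Gaussian $t$ of variance $2/(N\alpha^2)$ gives
\begin{equation}
\label{eq:mcd}
\E\exp\Big(\frac{(F-\E F)^2}{N\alpha^2}\Big)\le\sqrt2 .
\end{equation}
If the variables instead form a stationary, irreducible, aperiodic Markov chain with finitely many states, then there is a constant $c>0$, depending only on the chain, such that \cite{paulin}
\begin{equation}
\label{eq:paulin}
\Pr\big[|F-\E F|\ge t\big]\le 2\exp\Big(-\frac{c\,t^2}{N\alpha^2}\Big),\qquad t\ge0 .
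\end{equation}

\section{Problem formulation}
\label{sec:problem}

Let $X^n=(X_1,\ldots,X_n)$ be i.i.d.\ with marginal law $P$ on $\sX$ and entropy $H=H(P)>0$. We may assume that $P$ has full support, since an encoder can first replace every letter of probability zero by a fixed letter of positive probability. The information content of a string $x$ of any length $k$ is $\imath(x):=-\log\Pr[X^k=x]$.

\begin{definition}
An $(n,m)$-code consists of an encoder $f:\sX^n\to\{0,1\}^m$ and a decoder $\varphi:\{0,1\}^m\to\sX^n$. Its error probability is $\Pr[\varphi(f(X^n))\neq X^n]$. The encoder, and likewise any map between Hamming spaces, is \emph{$L$-smooth} if
\[
d\big(f(x),f(x')\big)\le L\, d(x,x')\qquad\text{for all }x,x' .
\]
A code is $L$-smooth if its encoder is.
\end{definition}

This is a worst-case requirement, imposed on typical and atypical sequences alike. By the triangle inequality, it suffices to check it when $d(x,x')=1$.

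For $R\ge H$, the \emph{operational smoothness function} $\widehat L(R)$ is the least integer $L$ for which there is a sequence of $L$-smooth $(n,m_n)$-codes with $\limsup_n m_n/n\le R$ and error probability tending to zero. We set $\widehat L(R)=\infty$ if there is no such integer. The question left open by \cite{mm} is whether $\widehat L(H)<\infty$ for every $P$.

\section{Main results}
\label{sec:main}

We address the following two questions:
\begin{enumerate}
\item Can the entropy of an arbitrary memoryless source be attained with bounded smoothness?
\item How large must the smoothness constant be, as a function of the source and of the rate?
\end{enumerate}
Both are answered in terms of one quantity. A \emph{self-coupling} of $P$ is a pair $(X,X')$ of random variables, each with law $P$. For $R\ge H$, define
\begin{equation}
\label{eq:Lambda}
\Lambda(R):=\min\Big\{\lambda\ge0:\ H(X'|X)\le R\,\bar h\Big(\frac{\lambda\,\Pr[X\ne X']}{R}\Big)\text{ for every self-coupling of }P\Big\}.
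\end{equation}
The inequality in \eqref{eq:Lambda} says that a Hamming ball in the codeword space has room for all the source sequences that smoothness forces into it. The set of admissible $\lambda$ is closed, and the next proposition shows that it is nonempty.

\begin{proposition}
\label{prop:basic}
Let $R\ge H$ and $\lambda_0:=4+2\log(e|\sX|/H)$. Then:
\begin{enumerate}
\item[(i)] $1\le\Lambda(R)\le\lambda_0$;
\item[(ii)] $\Lambda(H)\ge H\big/\big(2-2\sum_aP(a)^2\big)\ge H/2$;
\item[(iii)] if $R\le 3H$, then $\Lambda(H)\le 8\Lambda(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Throughout, $\delta=\Pr[X\neq X']$.

(i) The coupling that moves mass $\delta/2$ in each direction between two fixed letters has $H(X'|X)\sim\delta\log(1/\delta)$ as $\delta\to0$, whereas $R\bar h(\lambda\delta/R)=(\lambda+o(1))\,\delta\log(1/\delta)$. Thus every admissible $\lambda$ is at least $1$. For the upper bound, note that $\lambda_0\ge1+\log(e|\sX|\lambda_0/R)$. If $u:=\lambda_0\delta/R\le1/2$, then $\log(1/u)\ge1$, and so
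\begin{equation}
\label{eq:fano}
\delta\log\frac{e|\sX|}{\delta}
=\delta\Big(\log\frac1u+\log\frac{e|\sX|\lambda_0}{R}\Big)
\le\lambda_0\delta\log\frac1u\le R\,h(u).
\end{equation}
By Fano's inequality and \eqref{eq:h}, the left-hand side is at least $H(X'|X)$. If $u>1/2$, then $H(X'|X)\le H\le R\bar h(u)$.

(ii) For the independent coupling, $H(X'|X)=H$ and $\delta=1-\sum_aP(a)^2$. This forces $\Lambda(H)\delta/H\ge1/2$.

(iii) Put $u=\Lambda(R)\delta/H$. We must show that $H(X'|X)\le H\bar h(8u)$, which is clear if $8u\ge1/2$. Otherwise, \eqref{eq:h} and $\log(24e)<7$ give
\[
H(X'|X)\le R\,h\Big(\frac{Hu}{R}\Big)\le Hu\log\frac{3e}{u}\le 8Hu\log\frac1{8u}\le H\,h(8u). \qedhere
\]
\end{proof}

Theorems~\ref{thm:ach} and \ref{thm:conv} below show that $\Lambda(R)\le\widehat L(R)\le C\Lambda(R)$. In particular, $\widehat L(H)$ is always finite.

\begin{theorem}[Achievability]
\label{thm:ach}
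There is an absolute constant $C$ such that, for every memoryless source with $H>0$ and every $R\ge H$,
\[
\widehat L(R)\le C\Lambda(R).
\]
Moreover, for all large $n$ and every integer $m\in[nH/2,\,2nH]$, there is a $C\Lambda(H)$-smooth $(n,m)$-code whose error probability is at most
\begin{equation}
\label{eq:finite}
\Pr\big[\imath(X^n)>m-4\log n\big]+O(1/n).
\end{equation}
\end{theorem}

\begin{remark}
Let $V$ be the variance of $\imath(X_1)$, and let $\mathsf Q$ be the standard Gaussian tail function. By \eqref{eq:finite} and the Berry--Esseen theorem (or directly, if $V=0$), any fixed error probability $\eps\in(0,1)$ is attained with
\[
m\le nH+\sqrt{nV}\,\mathsf Q^{-1}(\eps)+4\log n+O(1).
\]
Without the smoothness constraint, the optimal length is $nH+\sqrt{nV}\,\mathsf Q^{-1}(\eps)+O(\log n)$ \cite{strassen,kv}. Bounded smoothness therefore costs $O(\log n)$ bits.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:ach}]
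We prove \eqref{eq:finite} by random coding, using the lemmas in the appendices, and deduce the first assertion at the end. No attempt is made to optimize numerical constants. Write $\Lambda=\Lambda(H)$ and set
\[
D=\lceil256\Lambda\rceil,\qquad k=\lceil640\Lambda/H\rceil,\qquad b=kH/4,\qquad K=2\lceil b\rceil .
\]
By Proposition~\ref{prop:basic}, $160\le160\Lambda\le b\le161\Lambda$. Cut $x\in\sX^n$ into $N=\lfloor n/k\rfloor$ \emph{blocks} $y_1,\ldots,y_N\in\sX^k$, followed by fewer than $k$ leftover symbols. For large $n$, we have $N\le m\le 9bN$.

Call a block $y$ \emph{light} if $P^k(y)\le2^{-b}$. By Lemma~\ref{lem:light}, a random block is light with probability at least $3/4$. In particular, no block has probability greater than $1/4$.

\smallskip
\emph{Step 1: The encoder.} We take $f=f_1\oplus f_2\oplus f_3$, where the three maps are drawn independently as follows.

For each $i\in[n]$ and $a\in\sX$, let $v_{i,a}$ be the modulo-two sum of $D$ uniformly random unit vectors of $\{0,1\}^m$, all draws being independent. Put
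\begin{equation}
\label{eq:f1}
f_1(x)=v_{1,x_1}\oplus\cdots\oplus v_{n,x_n}.
\end{equation}
This map is $2D$-smooth.

Let $z(x)\in\{0,1\}^N$ be the result of applying the $2$-smooth map of Lemma~\ref{lem:balance} to the blocks of $x$. Form $\tilde z(x)\in\{0,1\}^m$ by repeating each bit of $z(x)$ either $\lfloor m/N\rfloor$ or $\lceil m/N\rceil$ times, in a fixed pattern. With two independent uniform permutations $\sigma_1,\sigma_2$ of the $m$ coordinates, put
\begin{equation}
\label{eq:f2}
f_2(x)=\sigma_1\tilde z(x)\oplus\sigma_2\tilde z(x).
\end{equation}
Since $4\lceil m/N\rceil\le40b$, this map is $40b$-smooth.

To define $f_3$, form $G=\lfloor N/K\rfloor$ disjoint \emph{groups} of $K$ blocks, and distribute the $m$ output coordinates among the groups as evenly as possible. For large $n$, each group receives at most $10bK$ coordinates. Within each group, assign to the coordinates distinct entries of the list of selection rules in Lemma~\ref{lem:select}. Given $x$, each rule is applied to the set of positions of the light blocks in its group, and it selects either one of these blocks or nothing. Let $\xi(j,i,y)$, for $j\in[m]$, $i\in[N]$, $y\in\sX^k$, be independent fair bits, and put
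\[
f_3(x)_j=\begin{cases}
\xi(j,i,y_i)&\text{if coordinate $j$ selects block $i$,}\\
0&\text{if coordinate $j$ selects nothing.}
\end{cases}
\]
Suppose one block is changed. If it is light both before and after the change, only the coordinates selecting it are affected. If it is light in exactly one of the two cases, only the coordinates whose selection changes are affected. Otherwise nothing is affected. By Lemma~\ref{lem:select}, $f_3$ is therefore $240b$-smooth.

Every realization of $f$ is thus $L$-smooth with $L=2D+280b\le 5\cdot10^4\,\Lambda$.

\smallskip
\emph{Step 2: The decoder.} Let $\tau_0(x)$ be the number of coordinates that select nothing on input $x$. Let $\cT$ be the set of all $x\in\sX^n$ such that
\begin{itemize}
\item[(a)] $\imath(x)\le m-4\log n$;
\item[(b)] the frequency of each letter $a$ in $x$ is within $n^{-1/3}$ of $P(a)$;
\item[(c)] $\tau_0(x)\le N/256$.
\end{itemize}
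The selection rules are fixed, so $\cT$ is not random. The decoder outputs an element of $\cT$ with the observed codeword, if there is one.

By Hoeffding's inequality, (b) fails for $X^n$ with probability $O(1/n)$. As for (c), a coordinate can select nothing only if its group has fewer than $K/2$ light blocks. This happens to different groups independently, each time with probability at most $e^{-K/8}\le e^{-b/4}\le1/(5120b)$. Outside an event of exponentially small probability, there are at most $G/(2560b)$ such groups, and then $\tau_0\le 10bKG/(2560b)\le N/256$. Hence
\[
\Pr[X^n\notin\cT]\le\Pr[\imath(X^n)>m-4\log n]+O(1/n).
\]
To obtain \eqref{eq:finite} for some realization of $f$, it now suffices to show that, uniformly in $x\in\cT$,
\begin{equation}
\label{eq:goal}
\sum_{x'\in\cT\setminus\{x\}}\Pr[f(x)=f(x')]=O(1/n).
\end{equation}
Fix $x\in\cT$. Call $x'$ \emph{close} if $d(x,x')\le nH/(64\Lambda)$, and \emph{distant} otherwise.

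\smallskip
\emph{Step 3: Close sequences.} The function
\[
Q\mapsto H_Q(X'|X)-H\bar h\big(\Lambda\, Q[X\ne X']/H\big)
\]
is continuous on the compact set of laws on $\sX^2$, and it is nonpositive on the self-couplings of $P$. By (b), it is at most $o(1)$, uniformly, on the joint types of pairs in $\cT$. Consequently, uniformly in $x\in\cT$ and $\ell$,
\begin{equation}
\label{eq:count}
\big|\{x'\in\cT: d(x,x')=\ell\}\big|\le 2^{nH\bar h(\Lambda \ell/(nH))+o(n)} .
\end{equation}
Lemma~\ref{lem:close}, with $R=H$, $\lambda=\Lambda$ and $g=f_2\oplus f_3$, shows that the close sequences contribute $O(1/n)$ to \eqref{eq:goal}.

\smallskip
\emph{Step 4: Distant sequences.} For any $x'\in\sX^n$, define
\[
\rho=\rho(x,x'):=\frac1m\sum_{j\in[m]}(-1)^{\tilde z_j(x)+\tilde z_j(x')} .
\]
Call a coordinate \emph{tied} if it selects nothing on input $x$, or if it selects the same block position, with the same content, on inputs $x$ and $x'$. Let $\tau=\tau(x,x')$ be the number of tied coordinates.

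Suppose $x'$ is distant, with $d(x,x')=\ell$. The vector $f(x)\oplus f(x')$ is the sum of four independent vectors:
\begin{itemize}
\item The vector $f_1(x)\oplus f_1(x')$ is a sum of $2D\ell$ independent uniform unit vectors. By Lemma~\ref{lem:walk}(b), its law is pointwise at most $e\sqrt{2Dn}\,\beta_r$, where $r=e^{-4D\ell/m}\le\eta:=e^{-8}$.
\item The two vectors $\sigma_t(\tilde z(x)\oplus\tilde z(x'))$, $t=1,2$, are uniform among the vectors of weight $m(1-\rho)/2$. By \eqref{eq:slice}, each has law at most $(m+1)\beta_\rho$.
\item The vector $f_3(x)\oplus f_3(x')$ has independent coordinates, and each untied coordinate is a fair bit.
\end{itemize}
The convolution of $\beta_r$, $\beta_\rho$ and $\beta_\rho$ is $\beta_{r\rho^2}$. If a vector with this law is added to the fourth vector, the coordinates of the sum are independent. Each untied coordinate vanishes with probability $1/2$, and each tied one with probability at most $(1+r\rho^2)/2$. Therefore
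\begin{equation}
\label{eq:collision}
\Pr[f(x)=f(x')]\le e\sqrt{2Dn}\,(m+1)^2\,2^{-m}\exp(\eta\rho^2\tau).
\end{equation}
By (a), $2^{-m}\le n^{-4}P^n(x')$ for $x'\in\cT$. The contribution of the distant sequences to \eqref{eq:goal} is thus at most
\begin{equation}
\label{eq:far}
O(n^{-3/2})\;\E\exp(\eta\rho^2\tau),
\end{equation}
where $\rho$ and $\tau$ are now evaluated at $x$ and a random sequence $x'$ with law $P^n$. We show that the expectation is at most $3$. Since $\eta\le1$ and $\rho^2\le1$,
\begin{equation}
\label{eq:split}
\E\exp(\eta\rho^2\tau)\le\E\exp(N\rho^2/128)+\E\big[e^{\eta\tau}\1\{\tau>N/128\}\big].
\end{equation}

Each bit of $z$ is repeated at most $2m/N$ times. By Lemma~\ref{lem:balance}, it follows that $|\E\rho|\le4/N$, and that changing one block of $x'$ changes $\rho$ by at most $8/N$. Using $\rho^2\le2(\rho-\E\rho)^2+32/N^2$ and \eqref{eq:mcd}, we bound the first term in \eqref{eq:split} by $\sqrt2\,e^{1/(4N)}\le2$.

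For the second term, let $Z$ be the number of block positions at which the block of $x$ is light and equal to the block of $x'$. Each block is selected by at most $240b$ coordinates, so (c) gives $\tau\le N/256+240bZ$. On the event $\tau>N/128$, we therefore have $240bZ>N/256$ and $\tau\le480bZ$. As $480\eta\le(\ln2)/4$, on this event
\[
e^{\eta\tau}\le2^{bZ/4}\le2^{bZ/2}\,2^{-N/2^{18}} .
\]
Now $Z$ is a sum of at most $N$ independent indicators, each of mean at most $2^{-b}$. Hence $\E\,2^{bZ/2}\le\exp(N2^{-b/2})\le\exp(N2^{-80})$, and the second term in \eqref{eq:split} is at most $1$. This proves \eqref{eq:goal}, and with it \eqref{eq:finite}.

\smallskip
\emph{Step 5: All rates.} Taking $m=\lceil nH+n^{2/3}\rceil$ in \eqref{eq:finite} and applying Chebyshev's inequality gives $\widehat L(H)\le5\cdot10^4\Lambda(H)$. For $H\le R\le3H$, Proposition~\ref{prop:basic}(iii) then yields
\[
\widehat L(R)\le\widehat L(H)\le4\cdot10^5\Lambda(R).
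\]
For $R>3H$, use the encoder $f_1$ alone, with $m=\lfloor nR\rfloor$, $\lambda=\Lambda(R)$ and $D=\lceil256\lambda\rceil$. It is $514\lambda$-smooth. Define $\cT$ by condition (b) only, so that $|\cT|\le2^{nH+o(n)}$. The estimate \eqref{eq:count} holds with $(R,\lambda)$ in place of $(H,\Lambda)$, by the same argument. Lemma~\ref{lem:close} therefore disposes of the sequences at distance at most $nR/(64\lambda)$ from $x$. At any larger distance $\ell$ we have $D\ell\ge m$, so Lemma~\ref{lem:walk}(a) bounds the collision probability by $2^{-\lfloor m/2\rfloor}$. Since $|\cT|2^{-\lfloor m/2\rfloor}\to0$, the error probability tends to zero. The theorem follows with $C=4\cdot10^5$.
\end{proof}

The converse is an entropy form of the comparison between neighborhoods in the source and codeword spaces. Combinatorial converses for this constraint are given in \cite{wg}. We include the short proof of the form that matches Theorem~\ref{thm:ach}.

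\begin{theorem}[Converse]
\label{thm:conv}
For every memoryless source with $H>0$ and every $R\ge H$,
\[
\widehat L(R)\ge\Lambda(R).
\]
\end{theorem}

\begin{proof}
Consider $L$-smooth $(n,m)$-codes with $\limsup m/n\le R$ and vanishing error probability. By padding the codewords with zeros, we may assume that $m/n\to R$. Fix a self-coupling $(X,X')$, put $\delta=\Pr[X\ne X']$, and let $(X^n,X'^n)$ consist of $n$ independent copies of it. With $\Delta=f(X^n)\oplus f(X'^n)$, we have
\begin{align*}
nH(X'|X)&\le H\big(f(X'^n)\,\big|\,X^n\big)+H\big(X'^n\,\big|\,f(X'^n)\big)\\
&\overset{\rm(a)}{\le}H(\Delta)+o(n)\\
&\overset{\rm(b)}{\le}m\,\bar h\Big(\frac1m\sum_{j\in[m]}\Pr[\Delta_j=1]\Big)+o(n)\\
&\overset{\rm(c)}{\le}m\,\bar h(L\delta n/m)+o(n),
\end{align*}
where:
\begin{itemize}
\item (a) holds by Fano's inequality, and because $X^n$ and $\Delta$ determine $f(X'^n)$;
\item (b) holds by subadditivity of entropy and concavity of $\bar h$;
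\item (c) holds because smoothness bounds the expected weight of $\Delta$ by $L\delta n$.
\end{itemize}
Dividing by $n$ and passing to the limit shows that $L$ is admissible in \eqref{eq:Lambda}.
\end{proof}

\section{Examples and extensions}
\label{sec:examples}

\subsection{Binary and uniform sources}

For a Bernoulli$(p)$ source with $0<p\le1/2$, we have $H\ge p\log(1/p)\ge p$, and Proposition~\ref{prop:basic} gives
\[
\tfrac14\log(1/p)\le\Lambda(H)\le4+2\log(2e/p).
\]
For the uniform source on $q\ge2$ letters, it gives $\frac12\log q\le\Lambda(H)\le4+2\log(eq)$. By Theorems~\ref{thm:ach} and \ref{thm:conv}, the least smoothness at which these sources can be compressed to their entropy is $\Theta(\log(1/p))$ and $\Theta(\log q)$, respectively, with absolute implied constants. In particular, no single constant serves all binary sources.

\subsection{Graphs of bounded degree}

Say that an encoder has \emph{degree} at most $D$ if each output bit is a function of a fixed set of source positions, and each position belongs to at most $D$ of these sets. Such an encoder is $D$-smooth. Gallager's argument shows that encoders of this kind can reach the entropy only in exceptional cases.

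\begin{proposition}
\label{prop:graphs}
Suppose that codes of bounded degree have rate tending to $H$ and vanishing error probability. Then $P^k(E)=1/2$ for some $k$ and some $E\subset\sX^k$. For a Bernoulli$(p)$ source, this is impossible if $p=1/3$ or if $p$ is transcendental.
\end{proposition}

\begin{proof}
For large $n$, an output bit depends on at most $Dn/m\le2D/H$ positions on average. So at least half of the output bits depend on at most $k=\lceil4D/H\rceil$ positions. If no subset of $\sX^k$ has probability $1/2$, each of these bits has entropy at most $1-c$ for some fixed $c>0$. Fano's inequality then gives $nH-o(n)\le m(1-c/2)$, which contradicts $m/n\to H$.

For $p=1/3$, $P^k(E)$ is a multiple of $3^{-k}$. For general $p$, the quantity $2P^k(E)-1$ is a polynomial in $p$ with integer coefficients and constant term $\pm1$, so it has no transcendental root.
\end{proof}

The map in Lemma~\ref{lem:balance} escapes this obstruction because a source position can influence many output bits, but at most two of them in any single edit.

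\subsection{Hidden Markov sources}

Independence of the source symbols is not needed for the finiteness of the smoothness constant.

\begin{theorem}
\label{thm:markov}
Let $X_i=\phi(S_i)$, where $(S_i)$ is a stationary, irreducible, aperiodic Markov chain with finitely many states, and suppose that $(X_i)$ has entropy rate $H>0$. Then there is a finite $L$ such that, for all large $n$ and every integer $m\in[nH/2,2nH]$, some $L$-smooth $(n,m)$-code has error probability at most \eqref{eq:finite}. In particular, $L$-smooth codes attain the rate $H$ with vanishing error probability.
\end{theorem}

\begin{proof}
By the Shannon--McMillan theorem, $\imath(X^k)/k\to H>0$ in probability, and so $\max_y\Pr[X^k=y]\to0$. Given all earlier blocks, a block of length $k$ equals $y$ with probability at most $\Pr[X^k=y]/\min_s\Pr[S_1=s]$, as one sees by conditioning on the state just before the block. We can therefore fix $k\ge2/H$ such that the block process satisfies the hypothesis of Lemma~\ref{lem:balance}. Note that $N=\lfloor n/k\rfloor\le m$.

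Use the encoder $f_1\oplus f_2$ defined by \eqref{eq:f1} and \eqref{eq:f2}, with an integer $D\ge256\lambda_0$ to be chosen, where $\lambda_0=4+2\log(e|\sX|/H)$. It is $(2D+4\lceil m/N\rceil)$-smooth, and $m/N$ is bounded. Decode within $\cT=\{x:\imath(x)\le m-4\log n\}$.

At most $(e|\sX|n/\ell)^\ell$ sequences lie at distance $\ell$ from a given one. By \eqref{eq:fano}, the hypothesis of Lemma~\ref{lem:close} holds with $R=H$ and $\lambda=\lambda_0$. Hence the sequences within distance $nH/(64\lambda_0)$ of $x$ contribute $O(1/n)$ to \eqref{eq:goal}. For the other sequences, the derivation of \eqref{eq:collision} and \eqref{eq:far} applies with $\tau=m$ and $\eta=\exp(-D/(32\lambda_0))$, the random sequence $x'$ now having the law of $X^n$.

As before, $|\E\rho|\le4/N$, and changing one hidden state changes $\rho$ by at most $8/N$. By \eqref{eq:paulin}, there is a constant $c'>0$, independent of $D$, such that $\E\exp(c'n\rho^2)=O(1)$ uniformly in $x$. Choose $D$ so large that $2H\eta\le c'$. Then \eqref{eq:far} is $O(n^{-3/2})$, which proves the error bound. The last assertion follows from the Shannon--McMillan theorem.
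\end{proof}

We do not know whether bounded smoothness suffices for every stationary ergodic source.

\appendices

\section{Unbiased bits from a $2$-smooth map}
\label{app:balance}

We read one letter as a marker and every other letter as a bit. The bit written at a marker is determined by the distance to the next marker. There are infinitely many possible distances, and this leaves enough freedom to cancel the bias exactly.

\begin{lemma}
\label{lem:balance}
Let $(Y_i)_{i\ge1}$ be a stationary process on a finite alphabet $\sY$ such that
\[
\Pr[Y_i=y\,|\,Y_1,\ldots,Y_{i-1}]\le1/2\quad\text{a.s.,}\qquad\text{for all $i\ge1$ and $y\in\sY$.}
\]
Then, for every $N$, there is a $2$-smooth map $z:\sY^N\to\{0,1\}^N$ with
\[
\sum_{i\in[N]}\big|\E(-1)^{z_i(Y^N)}\big|\le2 .
\]
\end{lemma}

\begin{proof}
List the letters in any order, and let $\ast$ be the first letter at which the cumulative probability exceeds $1/2$. Let $\sY_0$ and $\sY_1$ be the sets of letters before and after $\ast$. Both sets have probability at most $1/2$, so
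\[
\theta:=\tfrac12-\Pr[Y_1\in\sY_1]\in\big[0,\Pr[Y_1=\ast]\big].
\]
For $g\ge1$, let $a_g$ be the probability that $Y_1=\ast$ and the next $\ast$ occurs at time $1+g$. For $g\ge0$, put $t_g=\sum_{g'>g}a_{g'}$. By Poincar\'e recurrence, $t_0=\Pr[Y_1=\ast]$, and more generally $t_{g-1}$ is the probability that $Y_1=\ast$ and none of $Y_2,\ldots,Y_g$ equals $\ast$. The hypothesis gives $a_g\le t_{g-1}/2$, that is, $a_g\le t_g$.

Expand $\theta$ greedily. Put $r_0=\theta$. For $g\ge1$, let $\epsilon_g=1$ if $r_{g-1}\ge a_g$ and $\epsilon_g=0$ otherwise, and put $r_g=r_{g-1}-\epsilon_ga_g$. Then $0\le r_g\le t_g$ for all $g$, by induction: if $\epsilon_g=1$, then $r_g\le t_{g-1}-a_g=t_g$, and if $\epsilon_g=0$, then $r_g<a_g\le t_g$. Since $t_g\to0$, we conclude that
\begin{equation}
\label{eq:greedy}
\sum_{g\ge1}\epsilon_ga_g=\theta .
\end{equation}
For $y\in\sY^N$, define
\[
z_i(y)=\begin{cases}
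0&\text{if }y_i\in\sY_0,\\
1&\text{if }y_i\in\sY_1,\\
\epsilon_g&\text{if $y_i=\ast$ and the next $\ast$ is at position $i+g\le N$,}\\
0&\text{if $y_i=\ast$ and there is no later $\ast$.}
\end{cases}
\]
Changing $y_i$ can affect only $z_i$ and the bit at the last $\ast$ before position $i$. Hence $z$ is $2$-smooth.

Let $Z_i$ be defined by the same rule applied to the infinite sequence $(Y_i)$. By stationarity and \eqref{eq:greedy}, $\Pr[Z_i=1]=\Pr[Y_1\in\sY_1]+\theta=1/2$. The vectors $z(Y^N)$ and $(Z_1,\ldots,Z_N)$ can differ only at the last $\ast$ in $Y^N$. Therefore
\[
\sum_{i\in[N]}\big|\E(-1)^{z_i(Y^N)}\big|\le2\sum_{i\in[N]}\Pr[z_i(Y^N)\ne Z_i]\le2. \qedhere
\]
\end{proof}

\section{Technical lemmas for the proof of Theorem~\ref{thm:ach}}
\label{app:lemmas}

The first lemma shows that, once the entropy of a block is a large multiple of $\Lambda(H)$, most blocks carry a constant fraction of that entropy.

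\begin{lemma}
\label{lem:light}
Let $\Lambda=\Lambda(H)$ and $kH\ge640\Lambda$. Then $\Pr[\imath(X^k)\ge kH/4]\ge3/4$.
\end{lemma}

\begin{proof}
Let $\cR=\{a\in\sX:\imath(a)>20\Lambda\}$ and $\pi=P(\cR)$. By Markov's inequality and Proposition~\ref{prop:basic}(ii), $\pi\le H/(20\Lambda)\le1/10$. Let $U,V,V'$ be independent, where $V$ and $V'$ have law $P$, and $U$ has law $P$ conditioned on the complement of $\cR$. Put $X=V$ if $V\in\cR$, and $X=U$ otherwise. Define $X'$ in the same way from $V'$ and $U$. Then $(X,X')$ is a self-coupling with $\Pr[X\ne X']\le2\pi$.

Let $W$ be obtained from $X'$ by merging all letters outside $\cR$ into one. It is a function of $V'$, hence independent of $X$. By \eqref{eq:Lambda},
\[
\sum_{a\in\cR}P(a)\imath(a)\le H(W)\le H(X'|X)\le H\bar h(2\Lambda\pi/H)\le H\,h(1/10)\le H/2 .
\]
Consequently, $S=\sum_{i\in[k]}\imath(X_i)\1\{X_i\notin\cR\}$ has mean at least $kH/2$. Its terms are independent and lie in $[0,20\Lambda]$, so its variance is at most $20\Lambda\,\E S$. Chebyshev's inequality gives
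\[
\Pr[S<\E S/2]\le 80\Lambda/\E S\le160\Lambda/(kH)\le1/4 .
\]
Since $\imath(X^k)\ge S$, the lemma follows.
\end{proof}

A \emph{selection rule} on $[K]$ is a map that assigns to each set $S\subset[K]$ either an element of $S$ or the value ``nothing.''

\begin{lemma}
\label{lem:select}
Let $b\ge1$ and $K=2\lceil b\rceil$. There is a list of $\lfloor10bK\rfloor$ selection rules on $[K]$ such that:
\begin{enumerate}
\item[(i)] if $|S|\ge K/2$, every rule selects an element of $S$;
\item[(ii)] for every $S$ and $i\in S$, at most $240b$ rules take different values at $S$ and $S\setminus\{i\}$. In particular, at most $240b$ rules select $i$ from $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw the rules independently. Each rule has a uniformly random ordering of $[K]$ and an independent threshold $\vartheta$, uniform on $[K/2]$. It selects the first element of $S$ if $|S|\ge\vartheta$, and nothing otherwise. Property (i) always holds.

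Fix $i\in S$, and let $s=|S|$. The values at $S$ and $S\setminus\{i\}$ can differ only if $\vartheta=s$, or if $\vartheta\le s$ and $i$ is the first element of $S$. The probability of this is at most $2/K+(2s/K)(1/s)=4/K$. The number of such rules is thus binomial with mean at most $40b$. By the Chernoff bound, it exceeds $240b$ with probability at most $(e/6)^{240b}\le2^{-240b}$. There are at most $K2^K\le2^{4b+4}$ pairs $(S,i)$, so some list satisfies (ii).
\end{proof}

The last two lemmas are standard estimates for sparse random hashing, stated in the form we need.

\begin{lemma}
\label{lem:walk}
Let $W_s$ be the modulo-two sum of $s$ independent uniform unit vectors of $\{0,1\}^m$, where $s\ge2$ is even. For every $v\in\{0,1\}^m$:
\begin{enumerate}
\item[(a)] $\Pr[W_s=v]\le(j/m)^j$ for every integer $j$ with $1\le j\le s/2$;
\item[(b)] $\Pr[W_s=v]\le e\sqrt s\,\beta_r(v)$, where $r=e^{-2s/m}$.
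\end{enumerate}
\end{lemma}

\begin{proof}
(a) Writing $|w|$ for the weight of $w\in\{0,1\}^m$, Fourier inversion gives
\[
\Pr[W_s=v]=2^{-m}\sum_w(-1)^{\langle w,v\rangle}\Big(1-\frac{2|w|}m\Big)^s\le2^{-m}\sum_w\Big(1-\frac{2|w|}m\Big)^{2j}=\Pr[W_{2j}=0].
\]
If $W_{2j}=0$, the $2j$ draws can be matched in equal pairs. There are $1\cdot3\cdots(2j-1)\le j^j$ matchings, and each of them has this property with probability $m^{-j}$.

(b) If the number of draws is Poisson with mean $s$, the coordinates are hit independent Poisson$(s/m)$ numbers of times, and the sum has law $\beta_r$. The number of draws equals $s$ with probability $e^{-s}s^s/s!\ge1/(e\sqrt s)$.
\end{proof}

\begin{lemma}
\label{lem:close}
Fix $R>0$, $\lambda\ge1$ and an integer $D\ge256\lambda$. Suppose that the sets $\cT=\cT_n\subset\sX^n$ satisfy
\[
\big|\{x'\in\cT:d(x,x')=\ell\}\big|\le2^{nRh(\lambda \ell/(nR))+o(n)}
\]
uniformly in $x\in\cT$ and $1\le\ell\le nR/(64\lambda)$. Let $m\in[nR/2,2nR]$, let $f_1$ be given by \eqref{eq:f1}, and let $f=f_1\oplus g$, where the random map $g$ is independent of $f_1$. Then, uniformly in $x\in\cT$,
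\[
\sum_{x'\in\cT:\ 1\le d(x,x')\le nR/(64\lambda)}\Pr[f(x)=f(x')]=O(1/n).
\]
\end{lemma}

\begin{proof}
Let $d(x,x')=\ell$. Conditioning on $g$ and using Lemma~\ref{lem:walk}(a), we get
\begin{equation}
\label{eq:jm}
\Pr[f(x)=f(x')]\le(j/m)^j\qquad\text{for all integers }1\le j\le D\ell .
\end{equation}
Choose $\delta_1>0$ such that $\delta_1\le\min\{1/2,R/(64\lambda)\}$ and $e|\sX|(2D/R)^D\delta_1^{D-2}\le1$.

For $\ell\le\delta_1n$, take $j=D\ell$. The total contribution of distance $\ell$ is at most
\[
\Big(\frac{e|\sX|n}{\ell}\Big)^\ell\Big(\frac{2D\ell}{nR}\Big)^{D\ell}\le\Big(\frac \ell n\Big)^\ell\le\frac \ell n\,2^{1-\ell},
\]
and these terms sum to at most $4/n$.

For $\delta_1n<\ell\le nR/(64\lambda)$, put $u=\lambda \ell/(nR)\le1/64$. We claim that
\begin{equation}
\label{eq:mid}
\Pr[f(x)=f(x')]\le2\cdot2^{-2nRh(u)} .
\end{equation}
If $D\ell\ge\lfloor m/2\rfloor$, take $j=\lfloor m/2\rfloor$ in \eqref{eq:jm}. This gives the bound $2\cdot2^{-nR/4}$, which implies \eqref{eq:mid} because $h(1/64)<1/8$.

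Otherwise, take $j=D\ell$, and put $A=D/\lambda\ge256$ and $M=m/(D\ell)\ge2$. Since $D\ell=AunR$, we also have $M\ge1/(2Au)$. By \eqref{eq:h},
\[
h(u)\le u\log(2eAM)\le u\big(1+\log(2eA)\big)\log M\le\tfrac12Au\log M .
\]
Hence $(j/m)^j=2^{-AunR\log M}\le2^{-2nRh(u)}$, which proves \eqref{eq:mid}.

By \eqref{eq:mid} and the hypothesis on $\cT$, this second range of distances contributes at most $2n\cdot2^{-nRh(\lambda\delta_1/R)+o(n)}$, which is exponentially small.
\end{proof}

\end{document}
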